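\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\previewname}{}
\newtheorem*{previewinner}{\previewname}
\newenvironment{preview}[1]{\renewcommand{\previewname}{Theorem \ref{#1}}\begin{previewinner}}{\end{previewinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
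\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Witt}{\mathcal Witt}
\renewcommand{\Vec}{\mathrm{Vec}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\TC}{\mathrm{TC}}

\title{On the index of Witt classes in $H^4(K;\mathbb G_m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how small a nondegenerately braided fusion category can be made within its Witt class, over fields $K$ that contain an algebraically closed field of characteristic zero.
We prove that a class of odd order in $H^4(K;\Gm)$ that is carried by any category of rank $r$ is also carried by a pointed category whose size depends only on $r$.
Over iterated Laurent series fields we obtain a quasi-polynomial bound, for classes of any prime order.
Along the way, we find the exact minimal size for a generic sum of symbols, which gives a degree four version of Brauer's examples of prescribed period and index.
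We finish with a consequence for nondegenerate extensions.
\end{abstract}

\maketitle

A class in the Brauer group $H^2(K;\Gm)$ has a period, which is its order, and an index, which is the degree of the smallest central simple algebra that represents it.
The period is visible in cohomology, while the index measures the algebras themselves.
Brauer showed that the period divides the index, that the two have the same prime factors, and that no other relation holds in general (see \cite{GS06} for background).

There are now algebraic objects behind the next two cohomology groups.
Sanford and Snyder identified $H^3(K;\Gm)$ with Morita classes of invertible fusion categories \cite{SS24}.
D\'ecoppet and Sanford \cite{DS25} embedded $H^4(K;\Gm)$ in the Witt group $\Witt(\Vec_K)$ of nondegenerately braided fusion categories, a group introduced over algebraically closed fields in \cite{DMNO13}.
Finding a small category in a given class is a separate matter.
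In \cite{San26}, Sanford classifies the real categories of dimension $4$, and deduces that the nonzero class in $H^4(\RR;\Gm)$ is represented by $\TC_\HH^b$, a toric code with two quaternionic bosons.

This example raises two general questions.
How small can a representative be?
And can arbitrary braided fusion categories be much more efficient than toric codes?
Case analysis cannot answer them, because braided fusion categories of large rank have not been classified.
In this paper we give answers that require no classification, and no unitary or pivotal structure.

Let us describe the setting.
Throughout, $K$ is a field containing an algebraically closed field $k$ of characteristic zero.
A nondegenerately braided fusion category $\C$ over $K$ has an \emph{anomaly} $\alpha(\C)\in H^4(K;\Gm)$, which is the part of its Witt class that is lost over $\overline K$.
We say that $\C$ \emph{carries} this class.
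The rank $\rk(\C)$ is the number of simple objects over $\overline K$, and the \emph{index} $\ind(\alpha)$ is the least rank of a category carrying $\alpha$.
Given a finite Galois module $M$ and degree two classes $w$ and $w'$ with coefficients in $M$ and its dual, there is a twisted toric code $\TC(M,w,w')$.
It is pointed over $\overline K$, has rank and dimension $|M|^2$, and carries $w\cup w'$.
Our first two theorems say that these categories already account for the index, up to a controlled loss.

\begin{preview}{thm:pointed}
There is a function $f$, independent of $K$, with the following property.
If $\alpha\in H^4(K;\Gm)$ has odd order and $\ind(\alpha)\leq r$, then $\alpha$ is carried by some $\TC(M,w,w')$ with $|M|\leq f(r)$.
\end{preview}

\begin{preview}{thm:laurent}
Let $K=k((t_1))\cdots((t_d))$, and let $\alpha$ have prime order and index $r$.
Then $\alpha$ is carried by some $\TC(M,w,w')$ with $M$ a trivial Galois module and
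\[|M|\leq r^{\,c(\log_2 r)^4}\,,\]
where $c$ is an absolute constant.
\end{preview}

Lower bounds come from a class equation for the residue of the anomaly.

\begin{preview}{thm:residue}
Let $K$ have a discrete valuation with residue field $F$, and let $\C$ carry $\alpha$.
There are finite extensions $L_1,\dots,L_j$ of $F$, each of which splits the residue $\partial\alpha\in H^3(F;\Gm)$, and real algebraic integers $d_i\geq1$, such that
\[\sum_i[L_i:F]\leq\rk(\C)\qquad\text{and}\qquad\sum_i[L_i:F]\,d_i^2=\FPdim(\C)\,.\]
\end{preview}

For generic classes this bound is sharp, and pointed categories are exactly optimal.

\begin{preview}{thm:generic}
Let $n=n_1\cdots n_m$, let $K$ be the field of rational functions over $k$ in $4m$ variables $a_i,b_i,c_i,d_i$, and let $\alpha=\sum_i(a_i,b_i,c_i,d_i)_{n_i}$.
Then $\ind(\alpha)=n$.
The dimension of every category carrying $\alpha$ is divisible by $n$.
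The dimension $n$ is attained, and only by categories that are pointed over $\overline K$.
\end{preview}

In particular, all of Brauer's pairs of period and index occur in degree four (Corollary \ref{cor:brauer}).

The same questions arise in physics, with a symmetry group in place of the Galois group.
There, one asks how many anyons are needed to carry a given anomaly, and whether non-abelian anyons help.
Wang, Wen, and Witten \cite{WWW18} and Tachikawa \cite{Tac20} showed that anomalies of a finite group can be carried by finite gauge theories, whose size depends on the group.
The point of Theorems \ref{thm:pointed} and \ref{thm:laurent} is that their bounds do not depend on the group.
Lower bounds for particular anomalies appear in \cite{MCS24}, and Ando and Thorngren obtain divisibility constraints on state spaces by compactifying on surfaces \cite{AT26}.
Our proof of Theorem \ref{thm:residue} is an algebraic form of the familiar compactification on a circle.
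Splitting degrees of higher Galois cohomology classes were studied by Krashen \cite{Kra16}, and a related problem in degree three for finite abelian groups is treated in \cite{Den26}.

We do not obtain an explicit function $f$, and we have not proven Theorem \ref{thm:pointed} for classes of even order.
These problems are discussed in the last section.

\section{Some facts about anomalies}

\subsection{Basics}\label{sec:basics}

We use the language of \cite{DGNO10} and \cite{ENO10}.
Fix an identification of the roots of unity in $k$ with $\QQ/\ZZ$.
Cohomology classes will be written additively, and scalars multiplicatively.

Let $\C_0$ be a nondegenerately braided fusion category over $k$.
An action of a finite group $G$ on $\C_0$ consists of braided autoequivalences $T_h$ and coherent monoidal isomorphisms $\mu_{h,h'}:T_hT_{h'}\to T_{hh'}$.
An action of a profinite group $\Gamma$ is an action of a finite quotient, considered up to inflation.
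We will need the following known facts.

\begin{enumerate}[(F1)]
\item The classifying space $\Pi(\C_0)$ of the categorical group of braided autoequivalences has finite $\pi_1$ and $\pi_2$, and no higher homotopy.
The group $\pi_2$ is the group of invertible objects, which act on the identity functor by double braiding.
The space $\Pi(\C_0)$ is the truncation of the classifying space of invertible $\C_0$-module categories, which has $\pi_3=k^\times$.
The Postnikov invariant of the latter is a class $\kappa(\C_0)\in H^4(\Pi(\C_0);\QQ/\ZZ)$ \cite[Sections 4, 5, and 7]{ENO10}.

\item The \emph{anomaly} of an action is the pullback of $\kappa(\C_0)$ to $H^4(\Gamma;\QQ/\ZZ)$.
It is additive under $\boxtimes$.
For a finite group $G$, it vanishes if and only if $\C_0$, with its action, is the trivial component of a faithfully graded braided $G$-crossed fusion category \cite[Theorem 7.12]{ENO10}.
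If $\C_0=\Z(\B)$, then invertible $\C_0$-modules correspond to invertible $\B$-bimodules, and the anomaly vanishes if and only if the action comes from a $G$-graded extension of $\B$ \cite[Theorems 1.1 and 1.3]{ENO10}.

\item There are finitely many braided fusion categories over $k$ of any given rank.
In a graded fusion category, no component has more simple objects than the trivial component \cite{JMNR21}.
\end{enumerate}

An action can be twisted by multiplying $\mu$ by a $2$-cocycle $W$ with values in the invertible objects.
The resulting change in the anomaly is computed in \cite[Section 8.7 and the Appendix]{ENO10} (see also \cite{CGPW16}).
We need two cases, and we fix the sign of $\kappa$ so that they read as follows.

\begin{example}\label{eg:pontryagin}
Let $(A,q)$ be a metric group with associated bilinear form $b$.
Twisting the trivial action on the pointed category $\C(A,q)$ by $W\in H^2(\Gamma;A)$ produces the Pontryagin square $\mathfrak P_q(W)$ as its anomaly.
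This operation is natural in $\Gamma$, and
\[\mathfrak P_q(W+W')=\mathfrak P_q(W)+\mathfrak P_q(W')+b(W\cup W')\,.\]
\end{example}

\begin{example}\label{eg:toric}
Let $M$ be a finite $\Gamma$-module, with dual $M^\vee=\Hom(M,\QQ/\ZZ)$.
Then $\Gamma$ acts on $\Z(\Vec_k(M))$, whose group of simple objects is $M\oplus M^\vee$.
Twisting this action by $w\in H^2(\Gamma;M)$ and $w'\in H^2(\Gamma;M^\vee)$ gives the twisted toric code $\TC(M,w,w')$.
Its anomaly is $w\cup w'$.
\end{example}

\subsection{Galois descent}

Now let $\Gamma=\mathrm{Gal}(\overline K/K)$.
Since $K$ contains all roots of unity, $H^j(K;\Gm)=H^j(\Gamma;\QQ/\ZZ)$ for $j\geq2$.
Each $a\in K^\times$ has a Kummer character $\Gamma\to\widehat\ZZ$, which we also call $a$, and we write
\[(a,b,c,d)_n=\tfrac1n\,a\cup b\cup c\cup d\,.\]
By the norm residue theorem \cite{Voe11}, these symbols generate $H^4(K;\Gm)$.
In particular,
\begin{equation}\label{eqn:symbols}
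\text{every class in $H^4(K;\Gm)$ is $w\cup w'$ for some trivial finite module $M$.}
\end{equation}

All braided fusion categories $\C$ over $K$ are assumed to have $\mathrm{End}(\mathbf 1)=K$.
By Ocneanu rigidity \cite{ENO05}, the extension of $\C$ to $\overline K$ comes from a category $\C_0$ over $k$, and so does its categorical group of braided autoequivalences.
Descent \cite{EG12} therefore identifies $\C$ with $\C_0$ together with an action of $\Gamma$.

\begin{definition}
For nondegenerate $\C$, the anomaly $\alpha(\C)\in H^4(K;\Gm)$ is the anomaly of this action, and $\rk(\C)$ is the number of simple objects of $\C_0$.
The index of a class $\alpha$ is
\[\ind(\alpha)=\min\{\rk(\C):\alpha(\C)=\alpha\}\,.\]
\end{definition}

Note that $\rk(\C)\leq\FPdim(\C)$, with equality exactly when $\C_0$ is pointed.
As in \cite{San26}, the Witt group is formed modulo the centers of all fusion categories $\A$ over $K$ whose center has split unit; the unit of $\A$ itself need not be split.
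The next proposition is the Galois counterpart of \cite[Theorem 1.1]{JOY26}.
We record it in order to connect anomalies with Witt classes.

\begin{proposition}[{cf. \cite{JOY26,DS25}}]\label{prop:witt}
The assignment $\C\mapsto([\C_0],\alpha(\C))$ induces an isomorphism $\Witt(\Vec_K)\cong\Witt(\Vec_k)\oplus H^4(K;\Gm)$.
\end{proposition}

\begin{proof}
Both components are additive.
Suppose that $\C=\Z(\A)$.
Over $\overline K$, the category $\A$ becomes indecomposable multifusion.
By rigidity, it comes from some $\A_0$ over $k$, as do the functors in its descent datum.
The isomorphisms $\mu$ are defined over $k$ up to a $2$-cochain with values in $T(\overline K)$, where $T$ is the diagonalizable group of monoidal automorphisms of the identity of $\A_0$.
The image of this cochain in the $\QQ$-vector space $T(\overline K)/T(k)$ is a cocycle, and hence a coboundary.
Thus $\A$ comes from an action on $\A_0$.
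Such an action gives a coherent family of invertible bimodules, so $\alpha(\C)=0$, and the assignment is well defined on Witt classes.

Conversely, suppose that $\C_0=\Z(\B)$ and $\alpha(\C)=0$.
By (F2), the action comes from an extension $\bigoplus_{h\in G}\B_h$, for a finite quotient $G$ of $\Gamma$.
The multifusion category with components $\B_{h^{-1}h'}$, indexed by pairs $(h,h')$, has an action of $G$ by translation, which induces the given action on its center $\C_0$.
It descends to a fusion category over $K$ with center $\C$.
This proves injectivity, and surjectivity follows from \eqref{eqn:symbols} and Example \ref{eg:toric}.
\end{proof}

Consequently, every category in the Witt class $(0,\alpha)$ has rank at least $\ind(\alpha)$.
This Witt class contains a category of rank $\ind(\alpha)^2$, obtained by multiplying an optimal $\C$ by $\C_0^{rev}$ with the trivial action.
It also contains every twisted toric code that carries $\alpha$.

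\section{Residues and twisted sectors}

Let $\Gamma$ be any profinite group, and let $g\in\Gamma$ be central.
Pulling back along $\widehat\ZZ\times\Gamma\to\Gamma$, $(j,h)\mapsto g^jh$, and taking the K\"unneth component of degree one in $\widehat\ZZ$, defines a contraction $\iota_g$ on cohomology with trivial coefficients.
It is a graded derivation of degree $-1$, and on a $2$-cocycle it is given by $(\iota_gW)(h)=W(g,h)-W(h,g)$.

\begin{proposition}\label{prop:sector}
Let $\Gamma$ act on $\C_0$ with anomaly $\alpha$, and suppose that $\alpha=w\cup w'$ for some trivial finite module $M$.
For each central $g\in\Gamma$, there is a nonempty finite $\Gamma$-set $S$, and there are real algebraic integers $d_x\geq1$ for $x\in S$, constant on orbits, such that
\begin{enumerate}[(1)]
\item $|S|\leq\rk(\C_0)$,
\item $\sum_{x\in S}d_x^2=\FPdim(\C_0)$, and
\item $\iota_g\alpha$ restricts to zero on the stabilizer of every $x\in S$.
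\end{enumerate}
\end{proposition}

The idea is to cancel the anomaly with a toric code, and then to remove the toric code from the $g$-twisted sector.
This is why the size of $M$ does not appear in the conclusion.

\begin{proof}
Let $\D=\TC(M,w,-w')$.
Write $A=M\oplus M^\vee$, let $b$ be the nondegenerate double braiding pairing on $A$, and let $W$ be a cocycle representing $(w,-w')$.
The category $\D$ has trivial associator, each $T_h$ acts on it as the identity tensor functor, and $\mu_{h,h'}$ acts on $a\in A$ by the scalar $b(W(h,h'),a)$.
Put $U=-\iota_gW$, which is a homomorphism $\Gamma\to A$.
The derivation property gives
\begin{equation}\label{eqn:contraction}
b(W\cup U)=w\cup\iota_gw'+w'\cup\iota_gw=\iota_g\alpha\,.
\end{equation}

The anomaly of $\C_0\boxtimes\D$ is zero.
Choose a finite quotient $G$ of $\Gamma$ on which both actions are defined and on which this anomaly already vanishes.
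By (F2), there is a braided $G$-crossed fusion category $\X$ with $\X_1=\C_0\boxtimes\D$.
We keep the notation $T_h$ and $\mu_{h,h'}$ for the action on all of $\X$.

For a simple object $x\in\X_g$ and $a\in A$, the object $a\otimes x$ is simple, so the composite of crossed braidings
\[a\otimes x\longrightarrow x\otimes a\longrightarrow T_g(a)\otimes x=a\otimes x\]
is a scalar $\lambda_x(a)$.
The two hexagon axioms show that $\lambda_x$ is a character of $A$, and that
\begin{equation}\label{eqn:translate}
\lambda_{a'\otimes x}(a)=b(a',a)\,\lambda_x(a)\,.
\end{equation}
Since $g$ is central, $T_h$ preserves $\X_g$.
It carries crossed braidings to crossed braidings, after identifying $T_hT_g$ with $T_gT_h$ by $\mu_{g,h}^{-1}\mu_{h,g}$.
On the object $a$, this identification is the scalar $b(U(h),a)$.
Therefore
\begin{equation}\label{eqn:transport}
\lambda_{T_h(x)}(a)=b(U(h),a)\,\lambda_x(a)\,.
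\end{equation}

Let $S$ be the set of isomorphism classes of simple objects $x\in\X_g$ with $\lambda_x=1$, and put $d_x=\FPdim(x)$.
By \eqref{eqn:translate} and the nondegeneracy of $b$, the group $A$ acts freely on the simple objects of $\X_g$, and each orbit meets $S$ exactly once.
The component $\X_g$ has dimension $|A|\cdot\FPdim(\C_0)$, and by (F3) it has at most $|A|\cdot\rk(\C_0)$ simple objects.
This proves (1) and (2).
By \eqref{eqn:transport}, the rule
\[h\cdot x=(-U(h))\otimes T_h(x)\]
defines an action of $G$ on $S$, and this action preserves dimensions.

Now fix $x\in S$, with stabilizer $H$.
For each $h\in H$, choose an isomorphism $\phi_h:T_h(x)\to U(h)\otimes x$.
Let $\phi_h\star\phi_{h'}$ denote the composite
\[T_hT_{h'}(x)\xrightarrow{T_h(\phi_{h'})}T_h\big(U(h')\otimes x\big)\cong U(h')\otimes T_h(x)\xrightarrow{\mathrm{id}\otimes\phi_h}U(hh')\otimes x\,.\]
By Schur's lemma, $\phi_h\star\phi_{h'}=\eta(h,h')\,\phi_{hh'}\circ\mu_{h,h'}$ for some scalar $\eta(h,h')$.
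The triple composite $\phi_h\star\phi_{h'}\star\phi_{h''}$ is a scalar multiple of $\phi_{hh'h''}$ composed with the canonical map $T_hT_{h'}T_{h''}(x)\to T_{hh'h''}(x)$, and we can compute this scalar in two ways.
Combining $h'$ and $h''$ first gives $\eta(h',h'')\eta(h,h'h'')$.
To combine $h$ and $h'$ first, we use naturality to move $\mu_{h,h'}$ past $\phi_{h''}$.
Since $\mu_{h,h'}$ is monoidal, its component at $U(h'')\otimes x$ differs from its component at $x$ by the factor $b(W(h,h'),U(h''))$.
Comparing the two answers, we find that
\[b\big(W(h,h'),U(h'')\big)=\frac{\eta(h,h')\,\eta(hh',h'')}{\eta(h',h'')\,\eta(h,h'h'')}\,.\]
Thus $b(W\cup U)$ is a coboundary on $H$, and (3) follows from \eqref{eqn:contraction}.
\end{proof}

\begin{theorem}\label{thm:residue}
Let $K$ have a discrete valuation with residue field $F$, and let $\C$ carry $\alpha$.
There are finite extensions $L_1,\dots,L_j$ of $F$, each of which splits the residue $\partial\alpha\in H^3(F;\Gm)$, and real algebraic integers $d_i\geq1$, such that
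\[\sum_i[L_i:F]\leq\rk(\C)\qquad\text{and}\qquad\sum_i[L_i:F]\,d_i^2=\FPdim(\C)\,.\]
\end{theorem}

\begin{proof}
The valuation is trivial on the divisible group $k^\times$.
Passing to the completion, we may assume that $K=F((t))$.
Then $\Gamma=\widehat\ZZ\times\Gamma_F$, where $\Gamma_F$ is the absolute Galois group of $F$.
If $g$ generates the first factor, then $\partial\alpha$ is, up to sign, the restriction of $\iota_g\alpha$ to $\Gamma_F$.
By \eqref{eqn:symbols}, Proposition \ref{prop:sector} applies.
Take the $L_i$ to be the fields corresponding to the orbits of $\Gamma_F$ on $S$.
\end{proof}

The theorem has a converse, which shows that the index problem in degree four contains the classical problem of splitting degrees in degree three.

\begin{corollary}
Let $\beta\in H^3(F;\Gm)$, and let $m$ be the least degree of a field extension that splits $\beta$.
Over $F((t))$ we have
\[m\leq\ind(t\cup\beta)\leq m^{2(m-1)}\,.\]
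\end{corollary}

\begin{proof}
The lower bound is Theorem \ref{thm:residue}.
Let $L$ be a splitting field of degree $m$, with corresponding $\Gamma_F$-set $S$.
By corestriction, $m\beta=0$.
The norm residue theorem identifies $H^3(-;\ZZ/m)$ with the $m$-torsion of $H^3(-;\QQ/\ZZ)$, over both $F$ and $L$.
By Shapiro's lemma, $\beta$ therefore dies under the diagonal map $\ZZ/m\to(\ZZ/m)^S$.
Let $M$ be the cokernel, and let $e\in H^1(F;M^\vee)$ be the class of this extension, which splits as an extension of abelian groups.
The long exact sequence gives $\beta=e\cup w$ for some $w\in H^2(F;M)$.
Hence $t\cup\beta=w\cup(t\cup e)$, and $|M|=m^{m-1}$.
\end{proof}

\section{The index of a generic class}

The absolute Galois group of $k((t_1))\cdots((t_d))$ is $\widehat\ZZ^d$, with the Kummer characters $t_i$ as coordinates.
Classes in $H^j(\widehat\ZZ^d;\QQ/\ZZ)$ are continuous alternating $j$-forms.
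Cup product, restriction to an open subgroup, and $\iota_g$ become the wedge product, restriction, and contraction of forms.

The following lemma adapts Tao's computation of the slice rank of a diagonal tensor \cite{Tao16} to lattices.

\begin{lemma}\label{lem:slice}
Let $V=\widehat\ZZ^{3m}$ have coordinates $b_i,c_i,d_i$, and let $\beta=\sum_i\frac1{n_i}b_i\wedge c_i\wedge d_i$.
If $\beta$ vanishes on an open subgroup $H$, then $n_1\cdots n_m$ divides $[V:H]$.
\end{lemma}

\begin{proof}
We work at one prime $\ell$ at a time, so we may assume that $V=\ZZ_\ell^{3m}$.
Let $\nu$ be the $\ell$-adic valuation.
Write $V=V_1\oplus V_2$, where $V_1$ has the coordinates $b_i$, and $V_2$ has the rest.
Let $H_1=H\cap V_1$, and let $H_2$ be the projection of $H$ to $V_2$, so that $[V:H]=[V_1:H_1][V_2:H_2]$.

Choose a triangular basis $v_1,\dots,v_m$ of $H_1$, with $b_i(v_j)=0$ for $i<j$ and $b_j(v_j)=\ell^{e_j}$.
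Then $\nu([V_1:H_1])=\sum_je_j$.
We can choose $\epsilon_1,\dots,\epsilon_m\in\{0,1\}$ in turn, so that $h=\sum_j\epsilon_jv_j$ satisfies $\nu(b_j(h))\leq e_j$ for all $j$.
Indeed, the two choices for $\epsilon_j$ change $b_j(h)$ by $\ell^{e_j}$, and later choices do not affect it.

For $y,z\in H$ we have
\[0=\beta(h,y,z)=\sum_j\frac{b_j(h)}{n_j}\,(c_j\wedge d_j)(y,z)\,,\]
so $H_2$ is isotropic for the alternating form on the right.
Let $o_j$ be the order of its $j$th coefficient, so that $\nu(o_j)\geq\nu(n_j)-e_j$.
The quotient of $V_2$ by the radical of this form has order $\prod_jo_j^2$, and its isotropic subgroups have order at most $\prod_jo_j$.
It follows that $\nu([V_2:H_2])\geq\sum_j(\nu(n_j)-e_j)$, which completes the proof.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $n=n_1\cdots n_m$, let $K$ be the field of rational functions over $k$ in $4m$ variables $a_i,b_i,c_i,d_i$, and let $\alpha=\sum_i(a_i,b_i,c_i,d_i)_{n_i}$.
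Then $\ind(\alpha)=n$.
If $\C$ carries $\alpha$, then $\FPdim(\C)/n$ is an algebraic integer.
The dimension $n$ is attained, and only by categories that are pointed over $\overline K$.
\end{theorem}

\begin{proof}
Suppose that $\C$ carries $\alpha$.
Extend scalars to the iterated Laurent series field in the same variables, so that $\Gamma=\widehat\ZZ^{4m}$.
Let $g$ be the element with $a_i(g)=1$ for all $i$, and with all other coordinates zero.
Then $\iota_g\alpha=\sum_i\frac1{n_i}b_i\wedge c_i\wedge d_i$.
Let $S$ be given by Proposition \ref{prop:sector}.
Intersecting each stabilizer with the common kernel of the $a_i$ and applying Lemma \ref{lem:slice}, we see that every orbit in $S$ has size divisible by $n$.
Thus $\rk(\C)\geq n$, and $n$ divides $\FPdim(\C)$.
If $\FPdim(\C)=n$, then the rank equals the dimension, so $\C_0$ is pointed.

To attain the bound, choose a quadratic form $q_i$ on $\ZZ/n_i$ whose bilinear form is $xy/n_i$.
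We can use $x^2/2n_i$ for even $n_i$, and $(n_i+1)x^2/2n_i$ for odd $n_i$.
Let $\C_i$ be the twist of $\C(\ZZ/n_i,q_i)$ by $a_i\cup b_i+c_i\cup d_i$.
The class $\mathfrak P_{q_i}(a_i\cup b_i)$ is pulled back from $\widehat\ZZ^2$, which has cohomological dimension two, so it vanishes.
The same is true of $\mathfrak P_{q_i}(c_i\cup d_i)$.
By Example \ref{eg:pontryagin}, $\alpha(\C_i)=(a_i,b_i,c_i,d_i)_{n_i}$.
The product of the $\C_i$ carries $\alpha$, and has rank and dimension $n$.
\end{proof}

\begin{corollary}\label{cor:brauer}
Suppose that $p$ divides $n$, and that these integers have the same prime factors.
Over a suitable rational function field, there is a class of period $p$ and index $n$.
There is also a Witt class of order $p$ that is trivial over $\overline K$, and whose smallest representative has dimension exactly $n^2$.
\end{corollary}

\begin{proof}
Take $n_1=p$, and let the remaining $n_i$ be the prime factors of $n/p$, with multiplicity.
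The order of $\alpha$ is the least common multiple of the $n_i$, as one sees over the Laurent series field, and this is $p$.
For the second claim, use each $n_i$ twice, once with $q_i$ and once with $-q_i$.
The product category is a center over $\overline K$, and after replacing some of the variables by their inverses, its anomaly is again of the form in Theorem \ref{thm:generic}.
\end{proof}

\begin{example}
Our lower bounds apply over any field of characteristic zero, by extension of scalars.
Over $\RR(a_1,\dots,d_m)$, imitate the construction of $\TC_\HH^b$ by giving the two nontrivial bosons of the $i$th toric code the quaternion algebras $(a_i,b_i)$ and $(c_i,d_i)$.
The product of these $m$ categories is not Witt equivalent to any category of dimension less than $2^m$.
\end{example}

\section{Construction of pointed representatives}

\subsection{Arbitrary fields}

An anomaly carried by $\C_0$ is pulled back from the universal class $\kappa(\C_0)$.
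We will write the odd part of this universal class as a cup product.
It is essential to do this on $\Pi(\C_0)$ itself, because the Galois action need not lift to any extension of the autoequivalence group.

\begin{proposition}\label{prop:cup}
Let $\Pi$ be a connected space with finite $\pi_1$ and $\pi_2$, and no higher homotopy groups.
Every class $\kappa\in H^4(\Pi;\QQ/\ZZ)$ of odd order has the form $w\cup w'$, where $w\in H^2(\Pi;M)$ and $w'\in H^2(\Pi;M^\vee)$ for some finite $\pi_1$-module $M$.
\end{proposition}

\begin{proof}
Put $Q=\pi_1$, $\Lambda=\ZZ[\tfrac12]$, and $P=\pi_2\otimes\Lambda$.
We may assume that $\Pi$ has finitely many cells in each dimension.
Let $C$ be the cellular chain complex of the universal cover with coefficients in $\Lambda$, which consists of free $\Lambda[Q]$-modules.
The universal cover is an Eilenberg--Mac Lane space, so by \cite{EM54} the homology of $C$ in degrees $0$ through $4$ is
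\begin{equation}\label{eqn:homology}
\Lambda,\quad0,\quad P,\quad0,\quad(P\otimes P)^{S_2}\,,
\end{equation}
where the identification in degree four is given by the reduced coproduct.

Let $N=C_2/\partial C_3$, and let $E$ be the quotient complex $N\to C_1\to C_0$.
The projection $C_2\to N$ is a cocycle, and defines a class $u\in H^2(\Pi;N)$.
We claim that evaluation of $u\cup u$ is an injective map
\begin{equation}\label{eqn:evaluation}
H_4(\Pi;\Lambda)\longrightarrow(N\otimes N)_Q\,.
\end{equation}

Let $Y$ be the summand of $E\otimes_\Lambda E$ that is fixed by the Koszul symmetry.
Since $C_0$ and $C_1$ are free over the principal ideal domain $\Lambda$, the complex $E$ is homotopy equivalent over $\Lambda$ to its homology $\Lambda\oplus P[2]$.
Hence the homology of $Y$ is also given by \eqref{eqn:homology}, and it vanishes in higher degrees.
An equivariant diagonal approximation, followed by projection and symmetrization, gives a map
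\[\varphi:C\longrightarrow C\otimes C\longrightarrow E\otimes E\longrightarrow Y\,.\]
On $H_0$ it is the identity, on $H_2$ it sends $x$ to $x\otimes1+1\otimes x$, and on $H_4$ it is the reduced coproduct.
Thus the cone of $\varphi$ has no homology below degree six, and $\varphi$ induces an isomorphism on group hyperhomology
\[H_4(\Pi;\Lambda)=H_4(Q;C)\cong H_4(Q;Y)\,.\]
For $j\leq3$, the module $Y_j$ is a summand of a sum of tensor products that each have $C_0$ or $C_1$ as a factor.
Such tensor products are induced modules, so $H_i(Q;Y_j)=0$ for $i>0$.
Since $Y_j=0$ for $j>4$, the spectral sequence with terms $H_i(Q;Y_j)$ shows that $H_4(Q;Y)$ injects into $(Y_4)_Q$.
The resulting injection $H_4(\Pi;\Lambda)\to(Y_4)_Q$ is \eqref{eqn:evaluation} followed by symmetrization, and this proves the claim.

The odd part of $\QQ/\ZZ$ is the injective $\Lambda$-module $\QQ/\Lambda$.
The class $\kappa$ is therefore the same thing as a homomorphism $H_4(\Pi;\Lambda)\to\QQ/\Lambda$, and this homomorphism extends along \eqref{eqn:evaluation}.
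In other words, there is a $Q$-invariant bilinear form $\gamma$ on $N$ with $\kappa=\gamma(u\cup u)$.
Since $N$ is finitely generated, $\gamma$ is killed by an odd integer $e$, and so it descends to the finite module $M=N/eN$.
Let $w$ be the reduction of $u$, and let $w'$ be its image under the map $M\to M^\vee$ given by $y\mapsto\gamma(-,y)$.
\end{proof}

\begin{theorem}\label{thm:pointed}
There is a function $f$, independent of $K$, with the following property.
If $\alpha\in H^4(K;\Gm)$ has odd order and $\ind(\alpha)\leq r$, then $\alpha$ is carried by some $\TC(M,w,w')$ with $|M|\leq f(r)$.
The same is true with any profinite group in place of the Galois group.
\end{theorem}

\begin{proof}
By (F3), there are finitely many nondegenerate $\C_0$ of rank at most $r$.
For each of them, (F1) allows us to apply Proposition \ref{prop:cup} to the odd part of $\kappa(\C_0)$.
Let $f(r)$ be the largest order of the resulting modules.
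If an action on $\C_0$ has anomaly $\alpha$ of odd order, then $\alpha$ is the pullback of the odd part of $\kappa(\C_0)$.
Pull back $M$, $w$, and $w'$ along the same map, and apply Example \ref{eg:toric}.
\end{proof}

Since $\ind(w\cup w')\leq|M|^2$, we obtain a description of bounded index that does not mention categories.
A family of classes of odd order, over varying fields, has bounded index if and only if its members are cup products of two degree two classes with coefficient modules of bounded order.

\subsection{Iterated Laurent series fields}

When $\Gamma=\widehat\ZZ^d$, every element is central, so Proposition \ref{prop:sector} constrains all of the contractions of $\alpha$ at once.
This will let us dispense with rank-finiteness.

We need two notions from additive combinatorics.
The \emph{partition rank} of a multilinear form $\theta$ over $\FF_\ell$ is the least number of summands needed to write it as a sum of products of two multilinear forms in complementary, nonempty sets of variables.
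Its \emph{bias} is the average value of $\exp(2\pi i\theta/\ell)$, and its \emph{analytic rank} is $-\log_\ell$ of the bias.
The analytic rank is at most the partition rank \cite{Lov19}.
In the other direction, Moshkovitz and Zhu proved that a form of analytic rank $a$ has partition rank $O\big(a(1+\log_\ell(1+a))\big)$, with a constant that depends only on the number of arguments \cite{MZ22}.

For an alternating $2$-form $\omega$, write $\omega^{[2]}$ for the Pfaffian $4$-form
\[\omega(x_1,x_2)\omega(x_3,x_4)-\omega(x_1,x_3)\omega(x_2,x_4)+\omega(x_1,x_4)\omega(x_2,x_3)\,.\]
Call a $4$-form \emph{elementary} if it is $\omega\wedge\omega'$, or a multiple of $\omega^{[2]}$, for alternating $2$-forms $\omega$ and $\omega'$.

\begin{lemma}\label{lem:regular}
Let $\alpha$ be an alternating $4$-form of partition rank at most $m$ on a finite $\FF_\ell$-vector space $V$.
There is a subspace $U$ of codimension at most $101m^2$ on which $\alpha$ is a sum of at most $8m$ elementary forms.
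If $\ell\geq5$, then $U$ can be chosen of codimension at most $m$.
\end{lemma}

\begin{proof}
Start with the common kernel $U$ of the linear factors in a partition rank decomposition.
On $U$, the form $\alpha$ is a sum of at most $m$ products of two bilinear forms.
If $\ell\geq5$, then antisymmetrizing and dividing by $24$ finishes the proof.

In general we use a regularization argument in the style of \cite{GT09}.
Let $R$ be the space of bilinear forms on $U$ spanned by these factors and their transposes, so that $\dim R\leq4m$.
If some nonzero element of $R$ has rank at most $24m$, replace $U$ by the left kernel of that element, and restrict $R$.
This lowers $\dim R$.
After at most $4m$ such steps, $U$ has codimension at most $m+96m^2$, and every nonzero element of $R$ has rank greater than $24m$.

For $x_1,\dots,x_4\in U$, let $y_{ij}\in R^*$ be evaluation at $(x_i,x_j)$.
We claim that the map $U^4\to(R^*)^6$ with components $y_{ij}$, for $i<j$, is surjective.
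A nontrivial character of the target pulls back to the exponential of $\sum_{i<j}\rho_{ij}(x_i,x_j)$, where $\rho_{ij}\in R$ and some $\rho_{ij}$ is nonzero.
Averaging first over the corresponding $x_i$ and $x_j$ shows that its mean has absolute value at most $\ell^{-\mathrm{rank}\,\rho_{ij}}<\ell^{-24m}$.
There are fewer than $\ell^{24m}$ nontrivial characters, so the claim follows by Fourier inversion.

Consequently, in the expression
\[\alpha=A(y_{12},y_{34})+B(y_{13},y_{24})+C(y_{14},y_{23})\,,\]
the tensors $A,B,C\in R\otimes R$ are uniquely determined.
Antisymmetry under $(23)$ and $(34)$ now gives $B=-A$ and $C=A$.
Antisymmetry under $(12)$ and symmetry under $(13)(24)$ show that $A$ is a symmetric tensor in $R_-\otimes R_-$, where $R_-$ is the subspace of skew-symmetric forms.
Let $\omega_1,\omega_2,\dots$ be a basis of $R_-$.
When $\ell=2$, the functions $\omega_i(x,x)$ are linear, and we pass to their common kernel at a cost of at most $4m$ in codimension.
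The $\omega_i$ are then alternating, and
\[\alpha|_U=\sum_i\Big(A_{ii}\,\omega_i^{[2]}+\omega_i\wedge\sum_{j>i}A_{ij}\,\omega_j\Big)\,.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:laurent}
Let $K=k((t_1))\cdots((t_d))$, let $\alpha$ have prime order $\ell$ and index $r$, and put $s=\lfloor\log_\ell r\rfloor$.
Then $\alpha$ is carried by some $\TC(M,w,w')$ with $M$ a trivial Galois module and
\[|M|\leq\ell^{\,cs^5}\leq r^{\,c(\log_2r)^4}\,,\]
where $c$ is an absolute constant.
For $\ell\geq5$, the exponent $s^5$ can be replaced by $(s\log2s)^2$.
\end{theorem}

\begin{proof}
View $\alpha$ as an $\FF_\ell$-valued alternating $4$-form on $V=\Gamma/\ell\Gamma$.
For each $g\in V$, Proposition \ref{prop:sector} provides a subgroup of $\Gamma$ of index at most $r$ on which $\iota_g\alpha$ vanishes.
Its image in $V$ has codimension at most $s$, and so
\begin{equation}\label{eqn:slices}
\iota_g\alpha=\chi_1\wedge\omega_1+\dots+\chi_s\wedge\omega_s
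\end{equation}
for some linear forms $\chi_j$ and alternating $2$-forms $\omega_j$ that depend on $g$.
In particular $s\geq1$, because $\alpha\neq0$.

As a trilinear form, $\iota_g\alpha$ has partition rank at most $3s$, and hence bias at least $\ell^{-3s}$.
Averaging over $g$ shows that $\alpha$ has analytic rank at most $3s$.
Its partition rank is therefore at most some $m=O(s\log2s)$.

Let $U$ be given by Lemma \ref{lem:regular}, and let $g_1,\dots,g_e$ be a basis of a complement.
Let $\xi_1,\dots,\xi_e$ be the dual linear forms that vanish on $U$, and extend forms from $U$ to $V$ by projection.
Sorting the terms of $\alpha$ by the number of factors $\xi_i$, we get
\[\alpha=\alpha|_U+\sum_i\xi_i\wedge(\iota_{g_i}\alpha)|_U+\sum_{i<j}(\xi_i\wedge\xi_j)\wedge\omega_{ij}\]
for some alternating $2$-forms $\omega_{ij}$ on $V$.
By \eqref{eqn:slices}, each term of the middle sum is a sum of $s$ elementary forms.
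So $\alpha$ is a sum of at most $8m+es+e^2$ elementary forms.
This number is $O(m^4)=O(s^5)$ in general, and $O(m^2)$ when $\ell\geq5$.

A form $\omega\wedge\omega'$ is a cup product with coefficients in $\ZZ/\ell$.
The same is true of multiples of $\omega^{[2]}$ when $\ell$ is odd, because $\omega\wedge\omega=2\omega^{[2]}$.
When $\ell=2$, lift $\omega$ to an integral alternating form $\widetilde\omega$.
The class defined by $\omega^{[2]}$ is then $\frac12\widetilde\omega^{[2]}=\frac14\widetilde\omega\wedge\widetilde\omega$, which is a cup product with coefficients in $\ZZ/4$.
Take $M$ to be the direct sum of these cyclic groups.
\end{proof}

\section{Interpretation in terms of nondegenerate extensions}

Let $\B$ be a braided fusion category over $k$ with symmetric center $\Rep(G)$.
Any nondegenerate extension $\B\hookrightarrow\mathcal N$ satisfies
\[\FPdim(\mathcal N)=e\cdot|G|\cdot\FPdim(\B)\]
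for some $e\geq1$, which we call its excess.
Minimal nondegenerate extensions are those of excess $1$, and they need not exist (see \cite{JOY26}).
Our results say something about the best available substitutes.

\begin{corollary}
Suppose that $|G|$ is odd, and that $\B$ has a nondegenerate extension of excess at most $r$.
Then it has one of excess at most $f(r)^2$ in which the centralizer of $\B$ is the $G$-equivariantization of a twisted toric code.
\end{corollary}

\begin{proof}
Write $\B=\C_0^G$, with $\C_0$ nondegenerate.
The de-equivariantization $\mathcal N_G$ is a faithfully graded braided $G$-crossed category, and its trivial component is nondegenerate \cite[Section 4.4]{DGNO10}.
This component contains $\C_0$, so it factors equivariantly as $\C_0\boxtimes\C_0'$, where $\FPdim(\C_0')$ is the excess.
By (F2), the anomalies of $\C_0$ and $\C_0'$ cancel.
They have odd order, so Theorem \ref{thm:pointed} provides a twisted toric code $\D$ of dimension at most $f(r)^2$ with the same anomaly as $\C_0'$.
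By (F2) again, $\C_0\boxtimes\D$ has a braided $G$-crossed extension.
Its equivariantization is a nondegenerate extension of $\B$ with excess $\FPdim(\D)$.
The centralizer of $\B$ contains $\D^G$, and they are equal because they have the same dimension.
\end{proof}

Several questions remain.
Proposition \ref{prop:cup} is false at the prime $2$.
For the semion category, $\Pi=K(\ZZ/2,2)$ and $\kappa$ has order four, while every degree two class on $\Pi$ is killed by $2$.
This category is itself pointed, so it does not settle the following.

\begin{question}
Is every class of index $r$ carried by a pointed category of size bounded in terms of $r$, including classes of even order?
\end{question}

Over $k((t_1))\cdots((t_d))$, Theorem \ref{thm:laurent} leaves room for non-pointed categories to be somewhat smaller than pointed ones, and Theorem \ref{thm:generic} shows that they are not for generic sums of symbols.

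\begin{question}
Over these fields, is the index always attained by a pointed category?
\end{question}

Finally, extension of scalars gives no information about classes that die when roots of unity are adjoined, such as the class of $\TC_\HH^b$.

\begin{question}
Is there a version of Theorem \ref{thm:residue} in which the inertia element is replaced by a complex conjugation?
\end{question}

\end{document}
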